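\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Real}{Re}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\oU}{\overline{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The CR Paneitz Operator and the Dirichlet Problem]{The CR Paneitz Operator and the Classical Dirichlet Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Case, Chanillo and Yang on the sign and
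the kernel of the CR Paneitz operator.  Like Takeuchi's proof, it applies to every
closed embeddable three-dimensional CR manifold.  We write the quadratic form of
the operator as a sum of two squares, using Stokes' theorem and the classical
Dirichlet problem on a complex surface bounded by the manifold.  No K\"ahler
metric, complete metric or degenerate elliptic theory is needed.  For the real
ellipsoids in $\mathbb{C}^2$, the only analytic input is the Euclidean harmonic
extension.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the sign and the kernel of the CR Paneitz operator of an
embeddable three-dimensional CR manifold.  We show that both can be read off from
one elementary integral identity.

Our conventions are those of~\cite{CaseChanilloYang2016,Lee1988}.  Manifolds are
smooth, CR structures are strictly pseudoconvex, and functions are
complex-valued.  On a closed pseudohermitian manifold $(M^3,J,\theta)$ with Reeb
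vector field $T$, choose a local frame $Z_1$ of $T_{1,0}$ so that the coframe
$\{\theta,\theta^1,\theta^{\bar1}\}$ dual to $\{T,Z_1,Z_{\bar1}\}$ satisfies
\begin{equation}
\label{eqn:structure}
d\theta=i\theta^1\wedge\theta^{\bar1}, \qquad
d\theta^{\bar1}=\theta^{\bar1}\wedge\theta_{\bar1}{}^{\bar1}+A_{11}\,\theta\wedge\theta^1 .
\end{equation}
Here $\theta_{\bar1}{}^{\bar1}$ is the Tanaka--Webster connection form and
$A_{11}$ is the torsion.  The subscripts $0,1,\bar1$ stand for covariant
derivatives along $T,Z_1,Z_{\bar1}$.  We orient $M$ by $dV=\theta\wedge d\theta$
and put $\lp\varphi,\psi\rp=\int_M\varphi\bar\psi\,dV$.  The divergence
$\delta_b(\sigma_1\theta^1)=\sigma_{1,\bar1}$ of a $(1,0)$-form has integral zero,
which allows us to integrate by parts.  We call $M$ \emph{embeddable} if it has a
smooth embedding in some $\bC^N$ whose components are CR functions.

The two operators of interest are
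\begin{equation}
\label{eqn:P}
P_3\varphi=\left(\varphi_{\bar111}+iA_{11}\varphi_{\bar1}\right)\theta^1,
\qquad P_4\varphi=\delta_b(P_3\varphi).
\end{equation}
By Lee~\cite[Proposition~3.4]{Lee1988}, the kernel of $P_3$ is the space $\mP$ of
CR pluriharmonic functions (see also Remark~\ref{rk:local}).  The operator $P_4$
is the CR Paneitz operator of Graham and Lee~\cite{GrahamLee1988}.  Clearly
$\mP\subset\ker P_4$.

\begin{defn}
We write $P_4\geq0$ if $\lp P_4\varphi,\varphi\rp\geq0$ for each
$\varphi\in C^\infty(M)$.
\end{defn}

This condition is tied to embeddability.  Chanillo, Chiu and Yang proved that it
implies embeddability when the CR Yamabe constant is
positive~\cite{ChanilloChiuYang2012}, and that it persists under certain small
deformations of hypersurfaces in $\bC^2$~\cite{ChanilloChiuYang2013}.  As for the
kernel, it equals $\mP$ when the torsion vanishes~\cite{GrahamLee1988}, and
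Hsiao~\cite{Hsiao2015} showed that $\mP$ has finite codimension in it when $M$ is
embeddable.  Case, Chanillo and Yang treated both questions by a continuity method,
using the following notion.

\begin{defn}
Along a family $(M^3,J^t,\theta)$, the CR pluriharmonic functions are
\emph{stable} if, for all $t$ and all $\varphi\in\mP^t$, the $L^2$-distance from
$\varphi$ to $\mP^s$ tends to zero as $s\to t$.
\end{defn}

\begin{thm}[{\cite[Theorem~1.3]{CaseChanilloYang2016}}]
\label{thm:family}
Suppose that $(M^3,J^t,\theta)$, $-1\leq t\leq1$, are closed embeddable
pseudohermitian manifolds such that
\begin{enumerate}
\item the map $t\mapsto J^t$ is real analytic;
\item the Szeg{\H o} projectors on $(2,0)$-forms depend continuously on $t$;
\item $P_4^0\geq0$ and $\ker P_4^0=\mP^0$;
\item the Webster scalar curvatures have a positive lower bound independent of $t$;
\item the CR pluriharmonic functions are stable.
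\end{enumerate}
Then for every $t$ we have $P_4^t\geq0$ and $\ker P_4^t=\mP^t$.
\end{thm}

In~\cite{CaseChanilloYang2016} the kernels are taken in the Folland--Stein space
$S^{2,2}$~\cite{FollandStein1974}.  This is the completion of $C^\infty(M)$ for
the $L^2$-norms of a function and of its horizontal derivatives of order at most
two.  We therefore treat $S^{2,2}$ as well as $C^\infty(M)$.

Takeuchi~\cite[Theorem~1.1]{Takeuchi2020} later discovered that hypotheses
(1)--(5) are superfluous.  We prove the theorem in this stronger form.

\begin{thm}
\label{thm:main}
If $(M^3,J,\theta)$ is closed and embeddable, then $P_4\geq0$, and
$\ker P_4=\mP$ both in $C^\infty(M)$ and in $S^{2,2}$.
\end{thm}

Takeuchi's proof, which is also the one presented in the
survey~\cite{Takeuchi2025}, is the closest to ours.  He fills $M$ by the theorem
of Harvey and Lawson~\cite{HarveyLawson1975}, and places it in a projective
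surface by Lempert's algebraic approximation theorem~\cite{Lempert1995}.  He then
builds an asymptotically complex hyperbolic K\"ahler metric on the filling.  The
resolvent theory of Epstein, Melrose and Mendoza~\cite{EpsteinMelroseMendoza1991}
provides a harmonic extension $U$ of $\varphi$, which has a logarithmic term at
the boundary.  Finally, following Siu and Sampson, he applies Stokes' theorem to
the square of $\ddb U$.

We keep his first and last steps and remove those in between.  The complete metric
serves to make $\ddb U$ vanish on the contact planes.  Our observation is that
this is unnecessary, because the resulting error is a square with the favorable
sign.  Take \emph{any} Hermitian metric, smooth up to the boundary, on a complex
surface $X$ bounded by $M$.  If $U$ solves the ordinary Dirichlet problem with
boundary value $\varphi$, then
\begin{equation}
\label{eqn:squares}
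\lp P_4\varphi,\varphi\rp=\int_X\lv\ddb U\rv^2\,dv+\int_M\lv f\rv^2\,dV,
\end{equation}
where $f$ is defined by $\ddb U=f\,d\theta$ on the contact planes.  Both
assertions of Theorem~\ref{thm:main} follow quickly.

\begin{remark}
Integrating the square of $\ddb U$ for an ordinary harmonic function is not a new
idea.  Weber~\cite{Weber2011,Weber2022} uses it to study K\"ahler manifolds with
pseudoconvex boundary.  Wang~\cite{Wang2014} proves a Reilly-type formula for the
complex Hessian on K\"ahler domains and uses it to extend CR functions.  One may
view~\eqref{eqn:squares} as the result of completing the square in the normal
derivative in such a formula, and recognizing the remainder as
$\lp P_4\varphi,\varphi\rp$.  Since we still use a filling, we do not answer
Takeuchi's question~\cite[Problem~4.2]{Takeuchi2025} of whether $P_4\geq0$ can be
derived directly from the closed range of the Kohn Laplacian.
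\end{remark}

A domain in $\bC^2$ is its own filling.  Thus the application to ellipsoids
in~\cite{CaseChanilloYang2016} requires only Stokes' theorem and the Euclidean
Laplacian.

\begin{cor}
\label{cor:domains}
On the boundary of a smoothly bounded strictly pseudoconvex domain
$\Omega\Subset\bC^2$, and in particular on a real ellipsoid, $P_4\geq0$ and
$\ker P_4=\mP$.
\end{cor}

\section{The proofs of Theorems~\ref{thm:family} and~\ref{thm:main}}
\label{sec:proof}

We first express $P_4$ through a one-form on $M$.  We then compare this one-form
with $\db U$, where $U$ is an arbitrary extension of $\varphi$ to a filling.  Only
at the end do we choose the filling and the extension.

For $\varphi\in C^\infty(M)$, set
\[ \beta_\varphi=\varphi_{\bar1}\theta^{\bar1}+i\varphi_{\bar11}\theta . \]
This form does not depend on the choice of $Z_1$.  It is the lift of
$\db_b\varphi$ used in the Rumin complex~\cite{Rumin1994}, and the next lemma is a
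complex version of~\cite[Lemmas~3.2 and~4.1]{Takeuchi2020}.

\begin{lem}
\label{lem:beta}
For all $\varphi,\psi\in C^\infty(M)$,
\begin{gather}
\label{eqn:dbeta}
d\beta_\varphi=-i\theta\wedge P_3\varphi
 +\left(\varphi_{\bar10}-i\varphi_{\bar11\bar1}\right)\theta\wedge\theta^{\bar1}, \\
\label{eqn:pairing}
\int_M\beta_\psi\wedge d\beta_\varphi=\int_M\psi\,P_4\varphi\,dV .
\end{gather}
In particular, $\theta\wedge d\beta_\varphi=0$.
\end{lem}

\begin{proof}
The structure equations~\eqref{eqn:structure} give
\begin{align*}
d(\varphi_{\bar1}\theta^{\bar1})
 &=\varphi_{\bar11}\,\theta^1\wedge\theta^{\bar1}
  +A_{11}\varphi_{\bar1}\,\theta\wedge\theta^1
  +\varphi_{\bar10}\,\theta\wedge\theta^{\bar1}, \\
d(i\varphi_{\bar11}\theta)
 &=-\varphi_{\bar11}\,\theta^1\wedge\theta^{\bar1}
  -i\varphi_{\bar111}\,\theta\wedge\theta^1
  -i\varphi_{\bar11\bar1}\,\theta\wedge\theta^{\bar1}.
\end{align*}
Their sum is~\eqref{eqn:dbeta}.  Consequently
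\[ \beta_\psi\wedge d\beta_\varphi
 =-i\psi_{\bar1}\,\theta^{\bar1}\wedge\theta\wedge P_3\varphi
 =-\psi_{\bar1}\left(\varphi_{\bar111}+iA_{11}\varphi_{\bar1}\right)dV, \]
and one integration by parts gives~\eqref{eqn:pairing}.
\end{proof}

By a \emph{filling} of $M$ we mean a compact complex surface $X$ with smooth
strictly pseudoconvex boundary $\partial X=M$, whose complex structure is smooth
up to the boundary and induces $J$.  Let $\iota\colon M\to X$ be the inclusion.
If $r$ is a defining function which is negative in the interior, then $\theta$ is
a positive multiple of $\iota^*(i\db r)$.  Strict pseudoconvexity says that
\[ dr\wedge i\db r\wedge i\ddb r=i\partial r\wedge\db r\wedge i\ddb r>0
 \quad\text{along $M$}. \]
Hence the orientation given by $dV$ is the boundary orientation in Stokes'
theorem.

Fix a smooth Hermitian form $\omega$ on $X$, not necessarily closed, and put
$dv=\omega^2/2$.  Locally $\omega=i\sum\eta^j\wedge\bar\eta^j$ for some
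$(1,0)$-forms $\eta^1,\eta^2$.  Given $U\in C^\infty(X)$, write
$\ddb U=\sum a_{jk}\,\eta^j\wedge\bar\eta^k$ and set
\[ \Delta_\omega U=a_{11}+a_{22}, \qquad
 \lv\ddb U\rv^2=\sum_{j,k}\lv a_{jk}\rv^2 . \]
Since $\ddb\oU=\sum\overline{a_{kj}}\,\eta^j\wedge\bar\eta^k$, we have the
pointwise identity
\begin{equation}
\label{eqn:pointwise}
\begin{split}
\ddb\oU\wedge\ddb U
 &=\left(\lv a_{12}\rv^2+\lv a_{21}\rv^2-2\Real(a_{11}\overline{a_{22}})\right)dv \\
 &=\left(\lv\ddb U\rv^2-\lv\Delta_\omega U\rv^2\right)dv .
\end{split}
\end{equation}

The following proposition is the heart of the proof.

\begin{prop}
\label{prop:identity}
Let $X$ be a filling of $M$, let $U\in C^\infty(X)$, and put $\varphi=U\rv_M$.
Then there is an $f\in C^\infty(M)$ such that
\begin{gather}
\label{eqn:trace}
\iota^*\db U=\beta_\varphi+f\theta, \\
\label{eqn:identity}
\lp P_4\varphi,\varphi\rp
 =\int_X\left(\lv\ddb U\rv^2-\lv\Delta_\omega U\rv^2\right)dv+\int_M\lv f\rv^2\,dV .
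\end{gather}
\end{prop}

\begin{proof}
Both $\iota^*\db U$ and $\beta_\varphi$ take the value $0$ on $Z_1$ and the value
$\varphi_{\bar1}$ on $Z_{\bar1}$.  They therefore differ by a multiple of
$\theta$, which proves~\eqref{eqn:trace}.  Likewise
$\iota^*\db\oU=\beta_{\bar\varphi}+g\theta$ for some function $g$.
Differentiating these two equations and using~\eqref{eqn:dbeta}, we find that
\begin{equation}
\label{eqn:f}
\iota^*\ddb U\equiv f\,d\theta, \qquad
\iota^*\ddb\oU\equiv g\,d\theta \pmod\theta .
\end{equation}
The conjugate of $\ddb U$ is $-\ddb\oU$, so $g=-\bar f$.  By Stokes' theorem,
\[ \int_X\ddb\oU\wedge\ddb U
 =\int_M\left(\beta_{\bar\varphi}-\bar f\theta\right)\wedge d\left(\beta_\varphi+f\theta\right). \]
Expand the right-hand side.  The two cross terms vanish by Lemma~\ref{lem:beta},
because
\[ \bar f\theta\wedge d\beta_\varphi=0, \qquad
 \int_M\beta_{\bar\varphi}\wedge d(f\theta)=\int_M f\theta\wedge d\beta_{\bar\varphi}=0 . \]
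By~\eqref{eqn:pairing}, the other two terms add up to
$\lp P_4\varphi,\varphi\rp-\int_M\lv f\rv^2\,dV$.  Now apply~\eqref{eqn:pointwise}.
\end{proof}

To use Proposition~\ref{prop:identity} we need two classical existence theorems.

\begin{enumerate}
\item[(A)] \emph{A closed, connected, embeddable CR three-manifold has a connected
filling.}

Harvey and Lawson show that it is the smooth strictly pseudoconvex boundary of a
normal Stein surface with finitely many singular points, all in the interior.
This is~\cite[Theorem~10.4]{HarveyLawson1975}, in the form stated
in~\cite[Theorem~10.4$'$]{HarveyLawson2000}.  Resolving these
points~\cite{Laufer1971} gives $X$.

\item[(B)] \emph{Let $X$ be a compact connected manifold with nonempty smooth
boundary.  Let $L$ be a real second-order elliptic operator, with coefficients
smooth up to the boundary, such that $L1=0$.  Then each
$\varphi\in C^\infty(\partial X)$ has an extension $U\in C^\infty(X)$ with $LU=0$.}

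Indeed, up to sign $L$ is a Laplace--Beltrami operator plus a vector field.  Its
Dirichlet problem is thus Fredholm of index zero, and is injective by the maximum
principle; see~\cite[Chapter~5, \S\S1--2]{Taylor2011}.
\end{enumerate}

In holomorphic coordinates $\Delta_\omega=\sum g^{j\bar k}\partial_j\partial_{\bar k}$
with $(g^{j\bar k})$ a positive definite Hermitian matrix.  Hence (B) applies to
$\Delta_\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M$ is connected.  Choose a filling $X$ by (A), and any
Hermitian form $\omega$ on $X$.  Given $\varphi\in C^\infty(M)$, use (B) to extend
it to $U\in C^\infty(X)$ with $\Delta_\omega U=0$.  Then~\eqref{eqn:identity}
becomes~\eqref{eqn:squares}, so $P_4\geq0$.

If $P_4\varphi=0$, then~\eqref{eqn:squares} forces $\ddb U=0$ and $f=0$.
By~\eqref{eqn:trace} we get $d\beta_\varphi=\iota^*\ddb U=0$, and
so $P_3\varphi=0$ by~\eqref{eqn:dbeta}.  Thus $\ker P_4=\mP$ in $C^\infty(M)$.

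To pass to $S^{2,2}$, we put the last step in weak form.  Let $\gamma$ be a smooth
one-form on $M$, extended smoothly to $X$.  For smooth $\varphi$,
equation~\eqref{eqn:trace} and Stokes' theorem give
\[ \int_M\beta_\varphi\wedge d\gamma
 =\int_X\ddb U\wedge d\gamma-\int_M f\theta\wedge d\gamma . \]
By the Cauchy--Schwarz inequality and~\eqref{eqn:squares}, there is a constant
$C_\gamma$, independent of $\varphi$, such that
\begin{equation}
\label{eqn:weak}
\left\lv\int_M\beta_\varphi\wedge d\gamma\right\rv^2\leq C_\gamma\,B(\varphi,\bar\varphi),
\end{equation}
where
\[ B(\varphi,\psi):=\int_M\psi\,P_4\varphi\,dV
 =\int_M\left(\varphi_{\bar11}\psi_{\bar11}-iA_{11}\varphi_{\bar1}\psi_{\bar1}\right)dV . \]
The last expression shows that $B$ extends to a bounded bilinear form on
$S^{2,2}$.  The map $\varphi\mapsto\beta_\varphi$ is bounded from $S^{2,2}$ to
$L^2$.  Hence~\eqref{eqn:weak} holds for all $\varphi\in S^{2,2}$.

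Suppose now that $\varphi\in S^{2,2}$ and that $P_4\varphi=0$ as a distribution.
Then $B(\varphi,\psi)=0$ for all smooth $\psi$, and so by density for
$\psi=\bar\varphi$.  As $\gamma$ is arbitrary, \eqref{eqn:weak} says that
$d\beta_\varphi=0$ as a current.  The identity~\eqref{eqn:dbeta} of differential
operators remains valid for distributions, so $P_3\varphi=0$.
\end{proof}

Theorem~\ref{thm:family} follows by applying Theorem~\ref{thm:main} to
$(M^3,J^t,\theta)$ for each $t$ separately.

\begin{remark}
\label{rk:local}
The equation $d\beta_\varphi=0$ obtained above also shows directly that $\varphi$
is CR pluriharmonic in the original sense.  Locally $\beta_\varphi=dh$, so that
$h_1=0$ and $(\varphi-h)_{\bar1}=0$.  Thus $\varphi=(\varphi-h)+h$ is locally a CR
function plus the conjugate of a CR function.  Equivalently, the real and
imaginary parts of $\varphi$ are locally real parts of CR functions.  When
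$\varphi\in S^{2,2}$, these CR functions are understood in the weak sense.
\end{remark}

\section{The proof of Corollary~\ref{cor:domains}}
\label{sec:cor}

Take $X=\overline\Omega$ and $\omega=i\sum dz^j\wedge d\bar z^j$, so that (A) is
not needed.  Then $dv=4\,dx$, where $dx$ is Lebesgue measure, and $U$ is the
Euclidean harmonic extension of $\varphi$.  Write
$Z_1=\sum\zeta^j\,\partial/\partial z^j$ and
$U_{j\bar k}=\partial^2U/\partial z^j\partial\bar z^k$.  From~\eqref{eqn:f} we get
$if=\sum U_{j\bar k}\zeta^j\overline{\zeta^k}$, so~\eqref{eqn:identity} reads
\begin{equation}
\label{eqn:flat}
\lp P_4\varphi,\varphi\rp
 =4\int_\Omega\sum_{j,k}\lv U_{j\bar k}\rv^2\,dx
 +\int_{\partial\Omega}\Bigl\lv\sum_{j,k}U_{j\bar k}\zeta^j\overline{\zeta^k}\Bigr\rv^2\,dV .
\end{equation}
Hence $P_4\geq0$, and $\ker P_4=\mP$ follows as in the proof of
Theorem~\ref{thm:main}.  A real ellipsoid has positive definite second fundamental
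form, so it is strictly pseudoconvex.  This proves Corollary~\ref{cor:domains}.

As a check on the constants, consider the unit sphere with
$\theta=i\sum z^j\,d\bar z^j$, $\zeta=(\bar z^2,-\bar z^1)$ and
$\varphi=U=z^1\bar z^2$.  Here $P_4\varphi=4\varphi$, $if=-\varphi$ and
$\lp\varphi,\varphi\rp=2\pi^2/3$, so~\eqref{eqn:flat} states that
$8\pi^2/3=2\pi^2+2\pi^2/3$.

\begin{thebibliography}{99}

\bibitem{CaseChanilloYang2016}
J.~S. Case, S.~Chanillo, and P.~Yang.
The CR Paneitz operator and the stability of CR pluriharmonic functions.
\emph{Adv. Math.}, 287:109--122, 2016.

\bibitem{ChanilloChiuYang2012}
S.~Chanillo, H.-L. Chiu, and P.~Yang.
Embeddability for 3-dimensional Cauchy--Riemann manifolds and CR Yamabe invariants.
\emph{Duke Math. J.}, 161:2909--2921, 2012.

\bibitem{ChanilloChiuYang2013}
S.~Chanillo, H.-L. Chiu, and P.~Yang.
Embedded three-dimensional CR manifolds and the non-negativity of Paneitz operators.
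\emph{Contemp. Math.}, 599:65--82, 2013.

\bibitem{EpsteinMelroseMendoza1991}
C.~L. Epstein, R.~B. Melrose, and G.~A. Mendoza.
Resolvent of the Laplacian on strictly pseudoconvex domains.
\emph{Acta Math.}, 167:1--106, 1991.

\bibitem{FollandStein1974}
G.~B. Folland and E.~M. Stein.
Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group.
\emph{Comm. Pure Appl. Math.}, 27:429--522, 1974.

\bibitem{GrahamLee1988}
C.~R. Graham and J.~M. Lee.
Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains.
\emph{Duke Math. J.}, 57:697--720, 1988.

\bibitem{HarveyLawson1975}
F.~R. Harvey and H.~B. Lawson, Jr.
On boundaries of complex analytic varieties, I.
\emph{Ann. of Math. (2)}, 102:223--290, 1975.

\bibitem{HarveyLawson2000}
F.~R. Harvey and H.~B. Lawson, Jr.
Addendum to Theorem 10.4 in ``Boundaries of analytic varieties''.
arXiv:math/0002195, 2000.

\bibitem{Hsiao2015}
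C.-Y. Hsiao.
On CR Paneitz operators and CR pluriharmonic functions.
\emph{Math. Ann.}, 362:903--929, 2015.

\bibitem{Laufer1971}
H.~B. Laufer.
\emph{Normal two-dimensional singularities}.
Annals of Mathematics Studies 71, Princeton University Press, 1971.

\bibitem{Lee1988}
J.~M. Lee.
Pseudo-Einstein structures on CR manifolds.
\emph{Amer. J. Math.}, 110:157--178, 1988.

\bibitem{Lempert1995}
L.~Lempert.
Algebraic approximations in analytic geometry.
\emph{Invent. Math.}, 121:335--353, 1995.

\bibitem{Rumin1994}
M.~Rumin.
Formes diff\'erentielles sur les vari\'et\'es de contact.
\emph{J. Differential Geom.}, 39:281--330, 1994.

\bibitem{Takeuchi2020}
Y.~Takeuchi.
Nonnegativity of the CR Paneitz operator for embeddable CR manifolds.
\emph{Duke Math. J.}, 169:3417--3438, 2020.

\bibitem{Takeuchi2025}
Y.~Takeuchi.
CR Paneitz operator and embeddability.
arXiv:2506.19215, 2025.

\bibitem{Taylor2011}
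M.~E. Taylor.
\emph{Partial differential equations I. Basic theory}.
Second edition, Springer, 2011.

\bibitem{Wang2014}
X.~Wang.
An integral formula in K\"ahler geometry with applications.
arXiv:1408.2624, 2014.

\bibitem{Weber2011}
B.~Weber.
Topology of K\"ahler manifolds with weakly pseudoconvex boundary.
arXiv:1110.4571, 2011.

\bibitem{Weber2022}
B.~Weber.
Pseudoconvex submanifolds in K\"ahler 4-manifolds.
arXiv:2208.00975, 2022.

\end{thebibliography}
\end{document}
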